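\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\title{A short proof of the exact local spectral thresholds\\ for perfect matchings in $3$-graphs\\ and $3$-partite $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma(H)$ denote the smallest spectral radius of a vertex link of a $3$-uniform hypergraph $H$. Liu and O recently determined, for large order, the exact lower bounds on $\sigma(H)$ that guarantee a perfect matching in a $3$-graph and in a balanced $3$-partite $3$-graph. This confirmed conjectures of Lin, Lu, Yuan and Zhao and of Lu and Yuan. We give a much shorter proof, which treats the two theorems together. A linear program with capacities on the edges produces vertex weights that can be rounded to $0$, $\frac12$ and $1$ in both settings. Explicit test vectors then identify the three space barriers, and one reweighting argument finds a perfect matching near any of them.
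\end{abstract}

\noindent\emph{Keywords}: perfect matching; 3-graph; 3-partite 3-graph; link graph; spectral radius; half-integral cover.

\medskip
\noindent\emph{AMS 2020 subject classification}: 05C50, 05C65, 05C70.

\section{Introduction}\label{sec:intro}

A \emph{$3$-graph} $H$ consists of a finite vertex set $V$ and a family $E(H)$ of three-element subsets of $V$, its edges. A family of disjoint edges is a \emph{matching}, and a \emph{perfect matching} if it partitions $V$. We call $H$ \emph{$q$-balanced $3$-partite} if $V$ splits into classes $V_1,V_2,V_3$ of $q$ vertices each and every edge takes one vertex from each class. The \emph{link} of a vertex $v$ is the graph $L_H(v)$ on the other vertices in which $xy$ is an edge exactly when $\{v,x,y\}\in E(H)$. With $\rho$ denoting the largest adjacency eigenvalue of a graph, put
\[
\sigma(H)=\min_{v\in V}\rho\bigl(L_H(v)\bigr).
\]

The number of edges that every link must have in order to force a perfect matching was found asymptotically by H\`an, Person and Schacht~\cite{HPS}, and exactly by K\"uhn, Osthus and Treglown~\cite{KOT} and by Khan~\cite{Khan}. Lin, Lu, Yuan and Zhao~\cite{LLYZ} raised the corresponding question for $\sigma(H)$. They showed that the threshold for $n$ vertices is $(\frac23+o(1))n$ and conjectured that it equals $\frac{2n}3-2$. In the partite setting, Lu and Yuan~\cite{LY} obtained $(\frac1{\sqrt2}+o(1))q$ and conjectured the value
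\[
\tau(q)=
\begin{cases}
\sqrt{q(q-1)/2}, & q\text{ odd},\\[1ex]
\frac12\sqrt{q^2-q+2+\sqrt{q^4-6q^3+9q^2+12q-12}}, & q\text{ even}.
\end{cases}
\]
Liu and O~\cite{LO} settled both conjectures for large order. We give a new proof of their two theorems.

\begin{thm}[Liu and O]\label{thm:nonpartite}
Let $n$ be a sufficiently large multiple of $3$. If a $3$-graph $H$ on $n$ vertices satisfies $\sigma(H)>\frac{2n}3-2$, then it has a perfect matching.
\end{thm}

\begin{thm}[Liu and O]\label{thm:partite}
Let $q$ be sufficiently large. If a $q$-balanced $3$-partite $3$-graph $H$ satisfies $\sigma(H)>\tau(q)$, then it has a perfect matching.
\end{thm}

Neither bound can be lowered~\cite{LLYZ,LY}. For the first, take all triples with at least $i$ vertices in a fixed set of size $in/3-1$, where $i\in\{1,2\}$. For the second, take all transversal triples meeting a fixed set of $q-1$ vertices, of which $\lfloor(q-1)/2\rfloor$ lie in each of $V_1$ and $V_2$. These examples are called space barriers.

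We keep the outline of~\cite{LO}: fractional stability, absorption with the nibble, and an analysis near the barriers. That paper proves two stability theorems, two absorbing lemmas and three extremal results. We need one of each, and we use no result of~\cite{LLYZ,LO,LY} without proof. The savings come from three changes.

First, we bound the weight that a fractional matching may put on an edge. A perfect fractional matching of this kind can be fed directly to the nibble, so no robustness or packing lemma is needed. Second, in the partite setting we round the dual solution on all three classes at once, against three links. The rounded weights $h$ lie in $\{0,\frac12,1\}$, and the test vector $1+h$ then replaces the extremal problem for arbitrary weights on one bipartite link that is solved in~\cite{LY,LO}. Third, we regard a barrier as a weighting, and give each atypical vertex the least weight that nearly covers its edges. The uncovered edges then have small maximum degree, so a simple count yields the disjoint edges that the exact threshold has to supply.

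Several ingredients are borrowed. Passing to the link of a lightest vertex in a dual solution comes from Alon et al.~\cite{AFHRRS} and is used in~\cite{LLYZ,LY,LO}. The rounding reflects the classical half-integrality of vertex covers in graphs; Liu and O apply it in the non-partite setting. The bound on Perron coordinates in Lemma~\ref{lem:basic} and the graphs $J(c,d)$ also appear in~\cite{LO}. Fractional matchings with small weights on pairs are used by Kahn~\cite{Kahn} and by Mycroft and Z\'arate-Guer\'en~\cite{MZ}. Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our version uses common links as in~\cite{HPS}, the closed sets of Lo and Markstr\"om~\cite{LM}, and the merging of closed sets from Han's lattice method~\cite{Han}, which also underlies the non-partite absorbing lemma of~\cite{LO}.

Section~\ref{sec:tools} fixes conventions and gathers the tools. Section~\ref{sec:frac} proves the stability theorem, and Section~\ref{sec:pm} deduces Theorems~\ref{thm:nonpartite} and~\ref{thm:partite}. Section~\ref{sec:conc} contains some remarks.

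\section{Definitions and tools}\label{sec:tools}

In both settings $H$ has $n=3m$ vertices, so $m=q$ in the partite one. In the non-partite setting we regard $V$ as the only class and call every triple \emph{legal}. In the partite setting the legal triples are the transversal ones. Put
\[
(\sigma_0,\theta)=(2m-2,\,2)\qquad\text{or}\qquad(\sigma_0,\theta)=\bigl(\tau(m),\,1/\sqrt2\bigr),
\]
respectively, so that $\sigma_0=(\theta+o(1))m$.

Throughout, $H$ runs through a sequence of $3$-graphs in one of the two settings with $m\to\infty$. We pass to subsequences and discard initial terms freely. The symbols $o$, $O$ and $\Omega$ refer to this sequence and are uniform over the vertices or sets under discussion. For example, given $o(n^3)$ triples, all but $o(n)$ vertices lie in $o(n^2)$ of them. Until Section~\ref{sec:extremal} we assume only that
\begin{equation}\label{eq:weak}
\sigma(H)\ge(\theta-o(1))m .
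\end{equation}

For a function $g$ on $V$, the \emph{weight} of $S\subseteq V$ is $g(S)=\sum_{v\in S}g(v)$. We say that $g$ \emph{covers} a pair if its weight is at least $1$, and covers a graph if it covers every edge. The function is \emph{half-integral} if its values lie in $\{0,\frac12,1\}$.

We bound eigenvalues by \emph{test vectors}. If $N$ is a nonnegative square matrix and $\mathbf y$ is a positive vector, then the spectral radius of $N$ is at most $\max_v(N\mathbf y)_v/y_v$, since this is the largest row sum of a nonnegative matrix similar to $N$. For a bipartite graph $G$ with biadjacency matrix $N$ we apply this to $N^{\top}N$, whose spectral radius is $\rho(G)^2$.

\begin{lem}\label{lem:basic}
Let $G$ be a graph with at most $n$ vertices and $\rho=\rho(G)>0$.
\begin{enumerate}
\item[\rm(i)] $G$ has at least $\rho^2/2$ edges, and at least $\rho^2$ if it is bipartite.
\item[\rm(ii)] Deleting $k$ edges lowers the spectral radius by at most $2kn/\rho^2$.
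\item[\rm(iii)] If every edge meets a set $A$, then at least $\rho(\rho-|A|)$ edges have exactly one end in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), bound the operator norm of the adjacency or biadjacency matrix by its Frobenius norm. Let $\mathbf x$ be a nonnegative unit eigenvector for $\rho$. By Cauchy--Schwarz, $\rho x_v\le\sqrt n$ for every $v$. Deleting an edge $uv$ therefore lowers the quadratic form at $\mathbf x$ by $2x_ux_v\le2n/\rho^2$, which gives (ii).

For (iii), let $\alpha$ and $\beta$ be the norms of $\mathbf x$ on $A$ and on its complement, and let $s$ be the spectral radius of the bipartite graph between these sets. The eigenvalue equation gives $\rho\alpha\le|A|\alpha+s\beta$ and $\rho\beta\le s\alpha$. Hence $\alpha>0$ and $s^2\ge\rho(\rho-|A|)$, and (i) applies.
\end{proof}

Thus under \eqref{eq:weak} every vertex has degree $\Omega(n^2)$, and deleting $o(n^2)$ edges from a link leaves spectral radius at least $(\theta-o(1))m$.

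Let $J(c,d)$ be the bipartite graph with two classes of size $m$ that consists of all edges meeting a given $c$-set in the first class or a given $d$-set in the second. Put $J_*=J(\frac{m-1}2,0)$ for odd $m$ and $J_*=J(\frac m2-1,1)$ for even $m$.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item[\rm(i)] $\rho(J_*)=\tau(m)$, and $\tau(m)^2\ge m(m-2)/2$.
\item[\rm(ii)] If $c\ge5d$, then $\rho(J(c,d))^2\le c(m+d/4)$.
\end{enumerate}
\end{lem}

\begin{proof}
The biadjacency matrix $N$ of $J(c,d)$ has the same nonzero singular values as
$\left(\begin{smallmatrix}\sqrt{cd}&\sqrt{c(m-d)}\\ \sqrt{(m-c)d}&0\end{smallmatrix}\right)$.
So $\rho(J(c,d))^2$ is the larger root of
\[
x^2-\bigl(m(c+d)-cd\bigr)x+cd(m-c)(m-d).
\]
For $J_*$ with $m$ odd this root is $m(m-1)/2$. With $m$ even the polynomial is $x^2-\frac12(m^2-m+2)x+\frac14(m^2-4)(m-1)$, whose larger root is $\tau(m)^2$. The inequality in (i) holds because $J_*$ contains $K_{\lfloor(m-1)/2\rfloor,m}$.

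For (ii), let $\mathbf y$ equal $\frac54$ on the $d$-set and $1$ on the rest of its class, and put $\mu=c(m+d/4)$. Then $N\mathbf y$ equals $m+d/4$ on the $c$-set and $5d/4$ off it. Hence $N^{\top}N\mathbf y$ equals $\mu$ off the $d$-set and is at most $\mu+5dm/4\le\frac54\mu$ on it.
\end{proof}

A \emph{fractional matching} is a function $f:E(H)\to[0,1]$ whose sum over the edges at each vertex is at most $1$. It is \emph{perfect} if all these sums equal $1$, and we call it \emph{spread} if $f(e)\le n^{-3/2}$ for every edge $e$.

The one substantial result that we quote is the nibble theorem of Frankl and R\"odl~\cite{FR}, in Pippenger's form (see~\cite[Section~4.7]{AS}). For every $\varepsilon>0$ there are $\delta>0$ and $D_0$ with the following property. Suppose that $D_0\le D\le n$, that all degrees of an $n$-vertex $3$-graph differ from $D$ by less than $\delta D$, and that each pair of vertices lies in fewer than $\delta D$ edges. Then some matching misses at most $\varepsilon n$ vertices. We need the following consequence, a special case of~\cite{Kahn}.

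\begin{lem}\label{lem:nibble}
There is a nondecreasing function $\kappa(n)=o(n)$ such that every $n$-vertex $3$-graph with a spread perfect fractional matching $f$ has a matching that misses at most $\kappa(n)$ vertices.
\end{lem}

\begin{proof}
Keep each edge $e$ independently with probability $nf(e)$. Every vertex has expected degree $n$, and every pair lies in at most $\sqrt n$ edges on average. By the Chernoff bounds, for large $n$ some outcome has all degrees within $n^{2/3}$ of $n$ and every pair in at most $2\sqrt n$ edges. Apply the nibble theorem with $D=n$.
\end{proof}

The last tool is a weak form of a theorem of Daykin and H\"aggkvist~\cite{DH}.

\begin{lem}\label{lem:box}
A $t$-balanced $3$-partite $3$-graph with $t\ge3$ has a perfect matching if each vertex lies in fewer than $(t-1)(t-2)/3$ transversal triples that are not edges.
\end{lem}

\begin{proof}
Partition the vertices into transversal triples $x_iy_iz_i$, with as many of them edges as possible, and suppose that $x_1y_1z_1$ is not an edge. For distinct $i,j\ge2$, the triples $x_1y_iz_j$, $x_jy_1z_i$ and $x_iy_jz_1$ can replace those numbered $1,i,j$. Each of the three is a non-edge for fewer than a third of the ordered pairs $(i,j)$. So for some pair all three are edges, which improves the partition.
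\end{proof}

\section{Fractional stability}\label{sec:frac}

We begin with two bounds for graphs that have a half-integral cover.

\begin{lem}\label{lem:graph}
Let $G$ be a graph on $3m-1$ vertices, covered by a half-integral function $h$ of total weight $w$ that takes the value $1$ exactly $a$ times. Then for $0\le\eta\le1$,
\[
\rho(G)\le\max\Bigl\{(2+\eta)a,\ \ 2w-1-\tfrac23(1-\eta)a,\ \ \frac{3m-1+w+\eta a}{2+\eta}-1\Bigr\}.
\]
\end{lem}

\begin{proof}
Let the test vector equal $1$, $\frac32$ and $2+\eta$ on the vertices of weight $0$, $\frac12$ and $1$. Its sum over the neighbors of such a vertex is at most
\[
(2+\eta)a,\qquad(2+\eta)a+\tfrac32(2w-2a-1),\qquad 3m-1+w+\eta a-(2+\eta),
\]
respectively. Divide by the value at the vertex.
\end{proof}

\begin{lem}\label{lem:bip}
Let $G$ be a bipartite graph with classes $X,Y$ of size $m$, covered by a half-integral function $h$. Write $h(X)=xm$ and $h(Y)=ym$, and let $am$ vertices of $X$ have weight $1$. If $y\le\frac13$ and $2x+y\le1$, then
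\[
\rho(G)^2\le\max\bigl\{a(1+y),\tfrac49\bigr\}\,m^2 .
\]
\end{lem}

\begin{proof}
Let $N$ be the biadjacency matrix, with rows indexed by $X$, and let $\mathbf z=1+h$ on $Y$. At a vertex of $X$ of weight $1$, $\frac12$ or $0$, the entry of $N\mathbf z$ is at most $(1+y)m$, $3ym$ or $2ym$. Indeed, $\mathbf z\le3h$ on the neighbors in the second case, and $\mathbf z=2h$ on them in the third. Let $pm$ vertices of $X$ have weight $\frac12$, so that $a+p/2=x\le(1-y)/2$. At a vertex $v\in Y$ of weight $0$, the ratio $(N^{\top}N\mathbf z)_v/(z_vm^2)$ is at most $a(1+y)$. At weight $\frac12$ it is at most
\[
\tfrac23\bigl(a(1+y)+3py\bigr)\le\tfrac23x\max\{1+y,6y\}\le\max\bigl\{\tfrac13(1-y^2),\,2y(1-y)\bigr\}\le\tfrac49 .
\]
At weight $1$, since $2y\le1-y$, it is at most
\[
\tfrac12\bigl(a(1+y)+3py+2(1-a-p)y\bigr)\le y+\tfrac12x(1-y)\le\tfrac14(1+y)^2\le\tfrac49 .\qedhere
\]
\end{proof}

A \emph{barrier} is a function $b$ on $V$ of one of the following kinds, the same along the whole sequence.
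\begin{enumerate}
\item[(B1)] The setting is non-partite, and $b=\mathbf1_A$ with $|A|=m+o(m)$.
\item[(B2)] The setting is non-partite, and $b=\frac12\mathbf1_A$ with $|A|=2m+o(m)$.
\item[(B3)] The setting is partite and, after renumbering the classes, $b=\mathbf1_A$ with $A=A_1\cup A_2$, $A_i\subseteq V_i$ and $|A_i|=m/2+o(m)$.
\end{enumerate}
In each case $b(V)=m+o(m)$. With respect to a given function on $V$, a legal triple is \emph{light} if its weight is less than $1$ and \emph{tight} if its weight equals $1$. We call $H$ \emph{extremal} if it has only $o(n^3)$ light edges with respect to some barrier.

\begin{lem}\label{lem:rigid}
Assume \eqref{eq:weak}, and let $h$ be half-integral with $h(V)\le m+o(m)$. Suppose that each class contains a vertex whose link has only $o(n^2)$ edges not covered by $h$. Then, along a subsequence, $h$ agrees with a barrier outside $o(n)$ vertices. In particular $h(V)=m+o(m)$ along that subsequence.
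\end{lem}

\begin{proof}
After resetting $o(n)$ values to zero we may assume that $h(V)\le m$. Delete the uncovered edges from the given links. The resulting graphs are covered by $h$ and have spectral radius at least $(\theta-o(1))m$.

In the non-partite setting apply Lemma~\ref{lem:graph}, along a subsequence with $a/m\to\alpha$ and $w/m\to\omega$, where $\alpha\le\omega\le1$. For fixed $\eta\in(0,1)$ we get
\[
2\le\max\Bigl\{(2+\eta)\alpha,\ 2\omega-\tfrac23(1-\eta)\alpha,\ \frac{4+\eta}{2+\eta}\Bigr\}.
\]
The last term is less than $2$, so letting $\eta\to0$ gives $\max\{\alpha,\omega-\alpha/3\}\ge1$. Thus $\omega=1$ and $\alpha\in\{1,0\}$. These two cases are (B1) and (B2).

In the partite setting write $h(V_i)=x_im$ with $x_1\ge x_2\ge x_3$, and let $a_im$ vertices of $V_i$ have weight $1$. Since $x_3\le\frac13$ and $2x_2+x_3\le1$, Lemma~\ref{lem:bip} applies to the graph between $V_2$ and $V_3$. It gives
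\[
\tfrac12-o(1)\le a_2(1+x_3)\le x_2(1+x_3)\le\tfrac12(1-x_3^2).
\]
Hence $x_3=o(1)$, and $a_2$, $x_2$ and $x_1$ are all $\frac12+o(1)$. The graph between $V_1$ and $V_3$ has at least $(\frac12-o(1))m^2$ edges. As $x_3=o(1)$, all but $o(m^2)$ of them meet a vertex of weight $1$ in $V_1$. So $a_1=\frac12+o(1)$ too, which is (B3).
\end{proof}

\begin{thm}\label{thm:stab}
If $H$ satisfies \eqref{eq:weak} and has no spread perfect fractional matching, then $H$ is extremal along a subsequence.
\end{thm}

\begin{proof}
Choose a spread fractional matching $f$ that maximizes $\sum_ef(e)$. This maximum is less than $m$. Linear programming duality gives nonnegative functions $g$ on $V$ and $z$ on $E(H)$ with
\[
g(e)+z(e)\ge1\quad(e\in E(H)),\qquad g(V)+n^{-3/2}\sum_ez(e)=\sum_ef(e)<m .
\]
Truncating $g$ at $1$, we may assume that $0\le g\le1$ and $g(V)<m$. An edge with $g(e)<1$ has $z(e)>0$, and so $f(e)=n^{-3/2}$ by complementary slackness. Therefore
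\begin{equation}\label{eq:few}
\text{each vertex lies in at most $n^{3/2}$ edges $e$ with $g(e)<1$.}
\end{equation}
Since $\sum_ef(e)<m$, every class contains a vertex $u$ at which the constraint on $f$ is slack. Then $g(u)=0$, so $g$ covers all but $n^{3/2}$ edges of $L_H(u)$.

For $0<t<\frac12$, let $g_t(v)$ be $0$ if $g(v)<t$, let it be $1$ if $g(v)>1-t$, and let it be $\frac12$ otherwise. Every pair covered by $g$ is covered by $g_t$, and the mean of $g_t(v)$ over $t\in(0,\frac12)$ is $g(v)$. So $g_t(V)$ has mean less than $m$, while Lemma~\ref{lem:rigid}, applied to a minimizing $t$, shows that $\min_tg_t(V)\ge m-o(m)$. Consequently $g_t(V)\le m+o(m)$ for some $t<\frac13$. By Lemma~\ref{lem:rigid} again, this $g_t$ agrees with a barrier $b$ outside $o(n)$ vertices.

By \eqref{eq:few}, it suffices to find $o(n)$ vertices such that every $b$-light edge $e$ avoiding them has $g(e)<1$. In (B1) and (B3) a light edge avoids $A$, and $g<t<\frac13$ at all but $o(n)$ vertices outside $A$, so we are done.

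In (B2), the link of $u$ has at least $(2-o(1))m^2$ edges. All but $o(n^2)$ of them are covered by $g$, hence by $g_t$, and so all but $o(n^2)$ lie inside $A$. Thus $g$ covers all but $o(n^2)$ pairs in $A$, which forces $g\ge\frac12$ at all but $o(n)$ vertices of $A$. Now $g\ge b$ outside $o(n)$ vertices and $g(V)\le b(V)+o(n)$, so $\sum_v|g(v)-b(v)|=o(n)$. Hence $g<b+\frac16$ outside $o(n)$ vertices. This suffices, because a light edge has $b(e)\le\frac12$.
\end{proof}

\section{From stability to perfect matchings}\label{sec:pm}

\subsection{Absorbing sets}\label{sec:absorb}

\begin{lem}\label{lem:absorb}
Assume \eqref{eq:weak}, and let $k=o(n)$. Along a subsequence, $H$ has a matching $M_0$ of size $o(n)$ such that $H[V(M_0)\cup U]$ has a perfect matching whenever $U\subseteq V\setminus V(M_0)$ is a disjoint union of at most $k$ legal triples.
\end{lem}

\begin{proof}
A \emph{connector} for two vertex sets $S,T$ is a set $C$, disjoint from both, such that $H[C\cup S]$ and $H[C\cup T]$ have perfect matchings. A family of pairs $(S,T)$ is \emph{linked} if, for some constant $s$, each of its pairs has $\Omega(n^s)$ connectors of size $s$. We identify vertices with singletons, and call a subset of a class \emph{closed} if its pairs of distinct vertices form a linked family. Adding one of the $\Omega(n^3)$ edges to a connector raises $s$ by three. Hence a finite union of linked families of vertex pairs is linked.

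We use the following \emph{gluing rule}. Fix constants $r,j$ and a linked family $\mathcal L$ of vertex pairs. Suppose that for each pair $(S,T)$ in a family $\mathcal F$ there are $\Omega(n^r)$ sets $D$ of size $r$, disjoint from $S\cup T$, with partitions
\[
D\cup S=e\cup\{x_1,\dots,x_j\},\qquad D\cup T=e'\cup\{y_1,\dots,y_j\},
\]
where each of $e,e'$ is an edge or empty and every $(x_i,y_i)$ lies in $\mathcal L$. Then $\mathcal F$ is linked. Indeed, choose connectors $C_i$ of size $s$ for the pairs $(x_i,y_i)$, disjoint from each other and from $D\cup S\cup T$. Disjointness excludes only $O(n^{s-1})$ choices each time. The set $D\cup C_1\cup\dots\cup C_j$ is a connector for $S,T$, and each such set arises from boundedly many of the $\Omega(n^{r+js})$ choices. In particular, taking $D$ to be the interior of a path, vertex pairs joined by $\Omega(n^r)$ paths of length $r+1$ in $\mathcal L$ form a linked family.

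\medskip\noindent\textbf{Claim 1.} Each class $X$ can be partitioned into at most two closed sets.

Join two vertices of $X$ if their links share at least $m^2/7$ edges. A shared edge is a connector, so the adjacent pairs form a linked family. By Lemma~\ref{lem:basic}(i), each link contains at least $(2-o(1))m^2$ of at most $\frac92m^2$ possible pairs in the non-partite setting, and at least $(\frac12-o(1))m^2$ of $m^2$ in the partite one. Inclusion--exclusion shows that among any three vertices of $X$, two are adjacent.

If no vertex has more than $|X|/3$ non-neighbors, then any two vertices have $\Omega(n)$ common neighbors, and $X$ is closed. Otherwise the non-neighbors of some vertex form a clique $K$ with $|K|>|X|/3$. Let $P\supseteq K$ be the set of vertices with at least $|K|/3$ neighbors in $K$. Any two of them are joined by $\Omega(n^2)$ paths of length three, so $P$ is closed. Any two vertices of $X\setminus P$ have a common non-neighbor in $K$ and are therefore adjacent. So $X\setminus P$ is closed as well.

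\medskip\noindent\textbf{Claim 2.} Along a subsequence, there is a set $W$ of $o(n)$ vertices such that $X\setminus W$ is closed for every class $X$.

By Claim 1, along a subsequence all but a set $W$ of $o(n)$ vertices can be partitioned into at most six closed \emph{parts}, each of size $\Omega(n)$. Choose the subsequence and the partition to have as few parts as possible. The \emph{type} of an edge avoiding $W$ is the multiset of the parts of its vertices. We may assume that each type has either $o(n^3)$ or $\Omega(n^3)$ edges, and we call it \emph{rich} in the second case.

Two rich types cannot have the form $PYZ$ and $P'YZ$ with $P\ne P'$. Suppose they do, and let $u\in P$ and $u'\in P'$. There are $\Omega(n^6)$ sets $D=e\cup e'$ avoiding $u,u'$, where $e=pyz$ and $e'=p'y'z'$ are disjoint edges of these types. Then
\[
D\cup\{u\}=e\cup\{u,p',y',z'\},\qquad D\cup\{u'\}=e'\cup\{p,u',y,z\},
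\]
and corresponding vertices in the braces lie in the same part. By the gluing rule $P\cup P'$ is closed, contrary to minimality.

In each part $P$ choose a vertex that lies in only $o(n^2)$ edges meeting $W$ or having a type that is not rich. Delete the corresponding pairs from its link. In what remains, each part is joined to at most one part, possibly itself, by the previous paragraph. So for some rich type $PYZ$ the edges between $Y$ and $Z$ form a graph of spectral radius at least $(\theta-o(1))m$. Call $YZ$ the \emph{block} of $P$. Distinct parts have distinct blocks, again by the previous paragraph.

In the non-partite setting a bipartite graph has spectral radius at most $3m/2$. So a block has $Y=Z$ and $|Y|\ge2m-o(m)>n/2$. Only one block is possible, and hence there is only one part.

In the partite setting every block satisfies $|Y||Z|\ge(\frac12-o(1))m^2$. Suppose that $V_1$, say, contains two parts. Their blocks differ in one of the other classes, say $V_2$. Then $V_2$ contains two parts of size at least $m/2-o(m)$, and so none larger than $m/2+o(m)$. The block of a part in $V_3$ must therefore include a part of $V_1$ of size $m-o(m)$. This leaves no room for the second part of $V_1$, and Claim 2 follows.

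\medskip
Let $T$ be a legal triple avoiding $W$. Apply the gluing rule with $S=e=\emptyset$ and with $D=e'$ any edge avoiding $W\cup T$, pairing the vertices of $D$ with those of $T$ within classes. We obtain constants $s$ and $\gamma>0$ such that every such $T$ has at least $\gamma n^s$ \emph{absorbers}, that is, connectors of size $s$ for $\emptyset$ and $T$.

All degrees are $\Omega(n^2)$, so $W$ can be covered greedily by a matching $M$ of size $o(n)$. Put $k'=\lceil\max\{\sqrt n,4k/\gamma\}\rceil=o(n)$. Choose $k'$ sets of size $s$ in turn, each uniformly among those disjoint from $V(M)$ and from the earlier sets. Only $o(n)$ vertices are ever excluded. So, whatever the earlier choices, the next set is an absorber for a given $T$ with probability at least $\gamma/2$. By the Chernoff bound and a union bound over $T$, some outcome contains at least $\gamma k'/4\ge k$ absorbers for every $T$.

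Let $M_0$ consist of $M$ and a perfect matching of each chosen set that has one. Given $U$, assign distinct chosen absorbers to its triples, and rematch each of these absorbers together with its triple.
\end{proof}

\subsection{The nonextremal case}\label{sec:nonextremal}

\begin{thm}\label{thm:nonext}
If $H$ satisfies \eqref{eq:weak} and has no perfect matching, then $H$ is extremal along a subsequence.
\end{thm}

\begin{proof}
Take $M_0$ from Lemma~\ref{lem:absorb} with $k=\kappa(n)$. Then $H'=H-V(M_0)$ belongs to the same setting as $H$. Each of its links has lost $o(n^2)$ edges, so it satisfies \eqref{eq:weak}. If $H'$ had a spread perfect fractional matching, Lemma~\ref{lem:nibble} would give a matching of $H'$ missing at most $k$ vertices. These vertices split into legal triples, so $M_0$ would absorb them and $H$ would have a perfect matching. Hence Theorem~\ref{thm:stab} applies and $H'$ is extremal. Extending its barrier by zero shows that $H$ is extremal too.
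\end{proof}

\subsection{The extremal case}\label{sec:extremal}

\begin{thm}\label{thm:ext}
If $H$ is extremal and $\sigma(H)>\sigma_0$, then $H$ has a perfect matching for large $m$.
\end{thm}

\begin{proof}
Let $b$ be a barrier with $o(n^3)$ light edges, and let $\lambda$ be its nonzero value. Put $B=V\setminus A$ in (B1) and (B2). In (B3) put $B_i=V_i\setminus A_i$ and $B=B_1\cup B_2$. The triples that matter are the following.
\[
\begin{array}{c|c|c|c}
&\lambda&\text{tight}&\text{of weight }1+\lambda\\\hline
\text{(B1)}&1&ABB&AAB\\
\text{(B2)}&1/2&AAB&AAA\\
\text{(B3)}&1&A_1B_2V_3,\ B_1A_2V_3&A_1A_2V_3
\end{array}
\]

\medskip\noindent\emph{Step 1: all but $o(n^3)$ tight triples are edges, and $\Omega(n^3)$ edges have weight $1+\lambda$.}

All but $o(n)$ vertices $v$ lie in $o(n^2)$ light edges. For such a $v$, deleting the corresponding pairs from its link leaves a graph $G$ with $\rho(G)\ge(\theta-o(1))m$.

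Let $v\in B$. In (B1) every edge of $G$ meets $A$, so by Lemma~\ref{lem:basic}(iii) at least $(2-o(1))m^2$ edges join $A$ to $B$. In (B2) the edges of $G$ lie inside $A$. In (B3), with $v\in B_1$ say, they lie between $A_2$ and $V_3$. In these two cases Lemma~\ref{lem:basic}(i) shows that only $o(n^2)$ of the available pairs are missing. So $v$ always lies in $o(n^2)$ tight non-edges. Every tight triple meets $B$, and the first assertion follows.

Now let $v$ lie in $B$, $A$ or $V_3$ in the three respective cases. The pairs that complete $v$ to a tight triple form a graph of spectral radius $(\sqrt2+o(1))m$ in (B1) and (B2), and $(\frac12+o(1))m$ in (B3). This is smaller than $\rho(G)$ by $\Omega(n)$. By Lemma~\ref{lem:basic}(ii), $G$ has $\Omega(n^2)$ other edges, and each completes $v$ to an edge of weight $1+\lambda$.

\medskip\noindent\emph{Step 2: reweighting.}
By Step 1 there are a positive $\delta=o(1)$ and a set $W$ of at most $\delta n$ vertices such that $|b(V)-m|\le\delta n$ and each vertex outside $W$ lies in at most $\delta n^2$ triples that are light edges or tight non-edges.

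For $v\in W$, let $j(v)$ be the least $j\in\{0,\frac12,1\}$ such that at least $\sqrt\delta\,n^2$ edges of $L_H(v)$ avoid $W$ and have $b$-weight $j$. Such a $j$ exists. Otherwise all but $o(n^2)$ edges of the link would have weight greater than $1$. But such pairs lie inside $A$ in (B1), do not exist in (B2), and join $A_1$ to $A_2$ in (B3), so the link would have spectral radius at most $(\theta/2+o(1))m$.

Put $h(v)=1-j(v)$ for $v\in W$, and $h=b$ elsewhere. From now on, light and tight refer to $h$. The definition gives two properties.
\begin{enumerate}
\item[(a)] Every vertex lies in at most $2(\sqrt\delta+\delta)n^2=o(n^2)$ light edges.
\item[(b)] Every $v\in W$ lies in at least $\sqrt\delta\,n^2$ tight edges.
\end{enumerate}
All values of $h$ are multiples of $\lambda$, so $h(V)=m-\lambda\ell$ for an integer $\ell$ with $|\ell|=O(\delta n)$.

\medskip\noindent\emph{Step 3: if $\ell\ge1$, then $H$ has $\ell$ disjoint light edges.}

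For $v\in B\setminus W$ we have $h(v)=0$. Let $G_v$ be the subgraph of $L_H(v)$ formed by the edges that $h$ covers; the other edges of the link correspond to the light edges at $v$. Apart from one configuration, treated at the end, we show that $\Omega(n)$ vertices $v\in B\setminus W$ satisfy
\begin{equation}\label{eq:gap}
\rho(G_v)\le\sigma_0-(\ell-1)/48 .
\end{equation}
This is enough. Since $\rho(L_H(v))>\sigma_0$, there is a light edge, which settles $\ell=1$. If $\ell\ge2$, Lemma~\ref{lem:basic}(ii) shows that each such $v$ lies in $\Omega(\ell n)$ light edges, so there are $\Omega(\ell n^2)$ in all. By (a), any one edge meets only $o(n^2)$ of them, and $\ell$ disjoint ones can be chosen greedily.

In (B1), Lemma~\ref{lem:graph} with $\eta=0$ and $w=a=m-\ell$ gives $\rho(G_v)\le2m-2-(\ell-1)/2$.

In (B2) we have $w=m-\ell/2$ and $a\le|W|=o(m)$. For $\eta=1$ the three terms in Lemma~\ref{lem:graph} are $o(m)$, $2m-1-\ell$ and $(\frac43+o(1))m$. Hence $\rho(G_v)\le2m-2-(\ell-1)$.

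In (B3) put $c_i=h(V_i)$, so that $c_1+c_2+c_3=m-\ell$, $c_2=m/2+o(m)$ and $c_3=o(m)$. By symmetry assume $c_2\le c_1$, and put $r=m-2c_2\ge\ell+c_3$. For $v\in B_1\setminus W$ we have $G_v\subseteq J(c_2,c_3)$. If $r\ge3$, then Lemma~\ref{lem:J} gives
\[
\tau(m)^2-\rho(G_v)^2\ge\frac{m(m-2)}2-\frac{m(m-r)}2-\frac{mc_3}8\ge\frac{mr}6-\frac{mr}8\ge\frac{m\ell}{24},
\]
and \eqref{eq:gap} follows because $\tau(m)+\rho(G_v)\le2m$. If $r\le2$, then $c_2=\lfloor(m-1)/2\rfloor$ and $c_3\le r-1$, so $J(c_2,c_3)\subseteq J_*$. This gives \eqref{eq:gap} when $\ell=1$.

The remaining configuration has $\ell=r=2$, $c_3=0$ and $c_1=c_2=m/2-1$. Here, for every $v\in B\setminus W$ and every $z\in V_3$, some light edge contains $v$ and avoids $z$; otherwise $L_H(v)$ would lie in a copy of $J_*$. Suppose that no two light edges are disjoint. Take a light edge $xyz$, with its vertices listed in class order, and take $y'\in B_2\setminus W$ other than $y$. A light edge through $y'$ that avoids $z$ must contain $x$; call it $xy'z'$. A light edge through any $x'\in V_1\setminus\{x\}$ meets both of these edges, so it is $x'yz'$ or $x'y'z$. Now take distinct $x',x''\in B_1\setminus W$ other than $x$. The light edge through $x'$ that avoids $z$ is $x'yz'$, and the one through $x''$ that avoids $z'$ is $x''y'z$. These two are disjoint, a contradiction.

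\medskip\noindent\emph{Step 4: completing the matching.}
For a matching $M$ put $d(M)=\sum_{e\in M}(1-h(e))/\lambda$. Start with $\ell$ disjoint light edges, or with no edges if $\ell\le0$. A light edge contributes $1$ or $2$ to $d$, so $d(M)-\ell$ is a nonnegative integer of order $O(\delta n)$.

Next cover the remaining vertices of $W$ one at a time by tight edges, which leaves $d(M)$ unchanged. This is possible by (b): the matching always has $O(\delta n)$ edges, so it meets only $O(\delta n^2)=o(\sqrt\delta\,n^2)$ edges through an uncovered vertex. Then use Step 1 to add $d(M)-\ell$ further disjoint edges of weight $1+\lambda$. They avoid $W$, so each lowers $d(M)$ by one. The resulting matching $M$ has $o(n)$ edges, covers $W$ and satisfies $d(M)=\ell$.

Put $t=m-|M|$. On the $3t$ uncovered vertices $h$ equals $b$, and their total weight is
\[
(m-\lambda\ell)-(|M|-\lambda\ell)=t .
\]
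So the numbers of uncovered vertices in $A$ and $B$ are $t$ and $2t$ in (B1), and $2t$ and $t$ in (B2). Halving the larger set gives three sets of size $t$ whose transversals are all tight. In (B3), let $t_i$ vertices of $A_i$ be uncovered. Then $t_1+t_2=t$, so $B_2$ has $t_1$ uncovered vertices and $B_1$ has $t_2$. Splitting the uncovered part of $V_3$ into sets of sizes $t_1$ and $t_2$ gives two balanced $3$-partite $3$-graphs whose transversals are all tight. In every case the classes have size $\Omega(n)$, and each vertex lies in at most $\delta n^2$ tight non-edges. Lemma~\ref{lem:box} now extends $M$ to a perfect matching.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:nonpartite} and~\ref{thm:partite}]
If either theorem fails, there is a sequence of $3$-graphs $H$ in the corresponding setting with $m\to\infty$, $\sigma(H)>\sigma_0$ and no perfect matching. It satisfies \eqref{eq:weak}, so by Theorem~\ref{thm:nonext} it has an extremal subsequence. This contradicts Theorem~\ref{thm:ext}.
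\end{proof}

\section{Concluding remarks}\label{sec:conc}

The exact values $\frac{2n}3-2$ and $\tau(q)$ enter only in Step 3 of the proof of Theorem~\ref{thm:ext}; everything else uses just \eqref{eq:weak}. The quartic in $\tau(q)$ matters only when $r=2$ in that step, and then only through the identity $\tau(q)=\rho(J_*)$.

Because we argue along sequences, the proof as written gives no explicit bound on the order from which the theorems hold. As in~\cite{LO}, small orders are left open. So is the more general conjecture of~\cite{LLYZ} on matchings of every size.

\end{document}
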